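\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Fano}{\mathcal{F}}

\title[Kneser graphs on triples and Fano planes]{Independence complexes of
Kneser graphs on triples and the thirty Fano planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The faces of the independence complex of the Kneser graph $\KG(3,k)$ are the
intersecting families of triples in a set of size $k+6$. Using Jonsson's theorem
on covering complexes and a computer calculation, Feng recently showed that its
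reduced rational homology lies in dimensions $6$ and $9$, with
\[
  \beta_6=\binom{k+5}{7}+29\binom{k+6}{7}
  \qquad\text{and}\qquad
  \beta_9=\binom{k+6}{6}.
\]
We give a short proof by hand. It works over the integers, and it also shows that
the complex is homotopy equivalent to a wedge of spheres. The proof uses one
cover, with one member for each point of the ground set. An intersection of $s$
members is contractible for $s\le5$, is homotopy equivalent to $S^4$ for $s=6$,
consists of the barycenters of thirty Fano planes for $s=7$, and is empty for
$s\ge8$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge1$ and $k\ge0$. Two $n$-subsets of $[2n+k]=\{1,\dots,2n+k\}$ are joined
in the \emph{Kneser graph} $\KG(n,k)$ if they have no common element. The faces of
the \emph{independence complex} $\Ind(\KG(n,k))$ are therefore the intersecting
families of $n$-sets. This complex is also the Vietoris--Rips complex, at scale
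$2(n-1)$, of the $n$-sets with the symmetric-difference metric \cite{FW}.

For $n=2$ it is a wedge of $\binom{k+3}{3}$ two-spheres up to homotopy, by a
theorem of Barmak \cite{Barmak}. The case $n=3$ was taken up by Feng and Wang
\cite{FW}. They computed the Betti numbers for $k\le3$, obtained a nonzero class
in dimension $6$ from the Fano plane, and obtained $\binom{k+6}{6}$ independent
classes in dimension $9$ from cross-polytopes. Feng \cite{Feng} then proved that,
for all $k\ge0$, the reduced rational Betti numbers of $\Ind(\KG(3,k))$ are
\begin{equation}\label{eq:betti}
  \beta_6=\binom{k+5}{7}+29\binom{k+6}{7},\qquad
  \beta_9=\binom{k+6}{6},
\end{equation}
and zero in all other dimensions. That proof, the only one we know of, is an
induction on $k$. It passes through star clusters, Dowker duality, Jonsson's
calculation for graphs of covering number at most three \cite{Jonsson}, a
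classification of graphs on six vertices, a relative spectral sequence, and a
rank computation done by machine.

We prove \eqref{eq:betti} directly, and over $\Z$ (Theorem~\ref{thm:main}). The
only outside ingredients are the Mayer--Vietoris spectral sequence of a cover,
which here degenerates for reasons of degree, and the fact that there are $30$
Fano planes on seven labelled points. This is where the constant $29=30-1$ comes
from. With one further general theorem, the same cover shows that
$\Ind(\KG(3,k))$ has the homotopy type of a wedge of spheres
(Theorem~\ref{thm:wedge}). These results settle the questions on torsion and on
the homotopy type in \cite[Section~7]{Feng}.

\subsection*{Strategy of the proof}
A point of the complex is a probability distribution on an intersecting family of
triples. The \emph{degree} of an element $i$ is the probability that the random
triple contains $i$. The degrees add up to $3$.

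\emph{Elements of large degree} (Section~\ref{sec:large}). Consider the
distributions in which every element of a given set $I$ has degree at least
$\frac12$. If $|I|\le5$, they form a contractible space, because all weight can
be pushed onto the triples of a five-element set containing $I$
(Lemma~\ref{lem:five}). If $|I|=6$, they form a linear section of the boundary of
a cross-polytope, which is a $4$-sphere (Lemma~\ref{lem:six}).

\emph{The Fano planes and the cover} (Section~\ref{sec:cover}). A distribution
with all degrees below $\frac12$ is supported on a Fano plane
(Lemma~\ref{lem:furedi}). This lets us find all intersections of the sets
\[
  U_i=\{\text{the degree of $i$ is at least $\tfrac12$, or is the largest
  degree}\},
\]
which cover the complex (Lemma~\ref{lem:cover}).

\emph{The count} (Section~\ref{sec:proof}). The nerve of the cover is the
$6$-skeleton of a simplex and contributes $\binom{k+5}{7}$ to $\beta_6$. Each
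seven-element set adds $29$ to $\beta_6$, and each six-element set adds $1$ to
$\beta_9$.

Lemma~\ref{lem:furedi} is due to F\"uredi \cite{Furedi}; we include a short proof
along his lines. The relevance of Fano planes and cross-polytopes was first seen
in \cite{FW}, and \cite{Feng} applies the Mayer--Vietoris spectral sequence to a
different cover of an auxiliary pair. Adams, Frick and Virk \cite{AFV} cover
Vietoris thickenings by sets of measures with large mass on a given subset, and
contract these sets by moving mass. Fractional relaxations have also been used to
study other complexes of set systems \cite{AHJ,AJ}. To our knowledge, the cover
by degrees and the contraction in Lemma~\ref{lem:five} are new.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Weightings and degrees}

Throughout, $m=k+6$, and a \emph{triple} is a three-element subset of $[m]$. A
\emph{weighting} is a vector $t=(t_A)$ of nonnegative reals, indexed by the
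triples, whose support $\supp t=\{A:t_A>0\}$ is an intersecting family. The zero
vector is allowed. The \emph{total weight} of $t$ and the \emph{degree} of
$i\in[m]$ are
\[
  \|t\|=\sum_A t_A,\qquad d_i(t)=\sum_{A\ni i}t_A .
\]
The geometric realization of $\Ind(\KG(3,k))$ is the space
\[
  X=\{t: t\text{ is a weighting and }\|t\|=1\}.
\]
For an intersecting family $\sigma$, the closed simplex
$\{t\in X:\supp t\subseteq\sigma\}$ is written $\Delta_\sigma$. Every weighting
satisfies
\begin{equation}\label{eq:sum}
  \sum_{i\in[m]}d_i(t)=3\|t\|.
\end{equation}
If $A\in\supp t$, then $A$ meets every member of the support, so
\begin{equation}\label{eq:line}
  \sum_{i\in A}d_i(t)=\sum_B|A\cap B|\,t_B\ \ge\ \|t\|+2t_A .
\end{equation}

\subsection{Fano planes}

A \emph{Fano plane} is a family of seven triples, called lines, on a set of seven
points, such that each point is on three lines and any two lines share exactly
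one point. Any two points then lie on exactly one line. The Fano plane is unique
up to isomorphism and has $168$ automorphisms, so each seven-element set carries
$7!/168=30$ of them. If $\supp t$ is a Fano plane, then \eqref{eq:line} is an
equality.

\subsection{The Mayer--Vietoris spectral sequence}

Suppose that a finite cell complex $X$ is the union of subcomplexes
$U_1,\dots,U_m$, and put $U_I=\bigcap_{i\in I}U_i$ for
$\emptyset\ne I\subseteq[m]$. There is a spectral sequence
\begin{equation}\label{eq:ss}
  E^1_{p,q}=\bigoplus_{|I|=p+1}H_q(U_I;\Z)\ \Longrightarrow\ H_{p+q}(X;\Z);
\end{equation}
see \cite[Ch.~VII, \S4]{Brown}. Its first differential
$E^1_{p,q}\to E^1_{p-1,q}$ is the alternating sum of the maps induced by the
inclusions $U_I\subseteq U_{I\setminus\{i\}}$. Each differential lowers the total
degree $p+q$ by one.

\section{Elements of large degree}\label{sec:large}

For $\emptyset\neq I\subseteq[m]$ let
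\[
  V_I=\{t\in X: d_i(t)\ge\tfrac12\text{ for all }i\in I\}.
\]
By \eqref{eq:sum}, $V_I$ is empty when $|I|\ge7$. To treat the other cases we use
the \emph{surplus}
\[
  s_i(t)=2d_i(t)-\|t\|=\sum_{A\ni i}t_A-\sum_{A\not\ni i}t_A .
\]
For a nonzero weighting $t$, the point $t/\|t\|$ is in $V_I$ exactly when
$s_i(t)\ge0$ for all $i\in I$.

\subsection{At most five elements}

Let $B$ be a triple, $t$ a weighting and $\lambda\ge0$. We \emph{push $t$ toward
$B$} by spending a budget $\lambda$: first on removing weight from the triples
disjoint from $B$, and then, if anything is left, on adding weight to $B$. In
formulas, put $y=\sum_{A\cap B=\emptyset}t_A$ and $r=\min(\lambda,y)$, and define
\[
  P_B^\lambda(t)_A=
  \begin{cases}
    (1-r/y)\,t_A, & A\cap B=\emptyset,\\
    t_B+\lambda-r, & A=B,\\
    t_A, & \text{otherwise}.
  \end{cases}
\]
The first line is read as $0$ when $y=0$.

\begin{lemma}[Pushing]\label{lem:push}
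The vector $P_B^\lambda(t)$ is a weighting, depends continuously on
$(t,\lambda)$, and equals $t$ when $\lambda=0$. Moreover,
\[
  s_i\bigl(P_B^\lambda(t)\bigr)\ \ge\
  \begin{cases}
    s_i(t)+\lambda, & i\in B,\\
    s_i(t)-\lambda, & i\notin B.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Only $B$ can enter the support. If it does, then $\lambda>r=y$, and all triples
disjoint from $B$ have left the support. So the support is still intersecting.
Continuity needs checking only where $y=0$, and there it holds because the
coordinates in the first line lie between $0$ and $y$. The case $\lambda=0$ is
clear.

The push removes total weight $r$ and adds weight $\lambda-r$, so it changes each
$s_i$ by at most $\lambda$. If $i\in B$, the weight is removed from triples that
avoid $i$ and added to a triple that contains $i$, so $s_i$ rises by exactly
$\lambda$.
\end{proof}

\begin{lemma}\label{lem:five}
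If $1\le|I|\le5$, then $V_I$ is contractible.
\end{lemma}

\begin{proof}
Choose a five-element set $J$ with $I\subseteq J\subseteq[m]$. Its ten triples
$B_1,\dots,B_{10}$ form an intersecting family $\sigma$, and each element of $J$
belongs to six of them and is missed by four. The set $V_I\cap\Delta_\sigma$ is
convex, and it contains the barycenter of $\Delta_\sigma$, where the elements of
$J$ have degree $\frac35$.

For $t\in V_I$ and $0\le\lambda\le1$, push toward the ten triples in turn:
\[
  t^\lambda=P_{B_{10}}^\lambda\circ\dots\circ P_{B_1}^\lambda(t).
\]
Then $t^0=t$, and Lemma~\ref{lem:push} gives
\[
  s_i(t^\lambda)\ \ge\ s_i(t)+6\lambda-4\lambda\ \ge\ 2\lambda
  \qquad(i\in I).
\]
In particular $t^\lambda\ne0$, and $(t,\lambda)\mapsto t^\lambda/\|t^\lambda\|$
is a homotopy inside $V_I$ that starts at the identity.

Now take $\lambda=1$. No push increases the weight of a triple outside $\sigma$,
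so these triples have total weight at most $1$ at every stage. The triples
disjoint from $B_j$ are among them. Hence the push toward $B_j$ erases them all,
and they do not return. A triple outside $\sigma$ has at most two elements in
$J$, so it is disjoint from some $B_j$. Thus $\supp t^1\subseteq\sigma$. The
identity of $V_I$ is therefore homotopic to a map into the convex set
$V_I\cap\Delta_\sigma$, and so to a constant map.
\end{proof}

\subsection{Six elements}

\begin{lemma}\label{lem:six}
If $|I|=6$, then $V_I$ is homeomorphic to $S^4$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, a point $t\in X$ is in $V_I$ if and only if its support
consists of triples of $I$ and $s_i(t)=0$ for all $i\in I$. Choose triples
$A_1,\dots,A_{10}$, one from each complementary pair in $I$. A family of triples
of $I$ is intersecting when it contains no complementary pair. So the coordinates
$u_j=t_{A_j}-t_{I\setminus A_j}$ identify the points of $X$ supported on triples
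of $I$ with the sphere $\sum_j|u_j|=1$ in $\R^{10}$.

Let $\varepsilon(A)\in\R^I$ be $1$ on $A$ and $-1$ on $I\setminus A$. Since
$\varepsilon(I\setminus A)=-\varepsilon(A)$, we have
\[
  \bigl(s_i(t)\bigr)_{i\in I}=\sum_{j=1}^{10}u_j\,\varepsilon(A_j),
\]
and the image of this linear map $\R^{10}\to\R^I$ is spanned by all twenty
vectors $\varepsilon(A)$. These have coordinate sum zero, and their differences
include $2(e_i-e_{i'})$ for all $i\ne i'$ in $I$, where the $e_i$ are the
standard basis vectors. The map thus has rank $5$, and $V_I$ is the unit sphere
of a norm on its $5$-dimensional kernel.
\end{proof}

\section{The Fano planes and the cover}\label{sec:cover}

The points of $X$ that lie in no $V_I$ are described by the weighted form, for
triples, of F\"uredi's theorem on intersecting hypergraphs \cite{Furedi}.

\begin{lemma}[F\"uredi]\label{lem:furedi}
If $t\in X$ and $d_i(t)<\frac12$ for all $i$, then $\supp t$ is a Fano plane.
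\end{lemma}

\begin{proof}
Consider the polytope of weightings $w$ with $\supp w\subseteq\supp t$ and
$d_i(w)\le1$ for all $i$. It contains $t/\max_i d_i(t)$, so it has a vertex $w$
with $\|w\|>2$. Put $F=\supp w$ and $T=\{i:d_i(w)=1\}$. As $w$ is a vertex, its
$|F|$ nonzero coordinates are determined by the equations $d_i(w)=1$ for
$i\in T$. Hence $|F|\le|T|$.

For $A\in F$, \eqref{eq:line} gives $3\ge\|w\|+2w_A$, so $w_A<\frac12$. Each
element of $T$ is therefore in at least three members of $F$. The number of
incidences between $T$ and $F$ is then at least $3|T|$ and at most
$3|F|\le3|T|$. It follows that $|F|=|T|$, that all members of $F$ lie inside $T$,
and that each element of $T$ is in exactly three of them. By \eqref{eq:sum},
$|F|=|T|=3\|w\|>6$.

On the other hand, a member of $F$ meets all the others, and each of its three
elements is in just two others. So $|F|\le7$, with equality only if any two
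members share exactly one element. Thus $F$ is a Fano plane.

Finally, two points of $F$ meet only five lines, and three noncollinear points
meet only six. So every triple that meets all seven lines is itself a line, and
$\supp t=F$.
\end{proof}

For $i\in[m]$ define
\[
  U_i=\bigl\{t\in X:\ d_i(t)\ge\tfrac12\ \text{ or }\
  d_i(t)=\max_j d_j(t)\bigr\},
\]
and put $U_I=\bigcap_{i\in I}U_i$. The sets $U_i$ cover $X$, since some degree is
always the largest. Cutting the simplices of $X$ along the hyperplanes
$d_i=\frac12$ and $d_i=d_j$ subdivides $X$ into a polytopal complex in which
every $U_i$ is a subcomplex. We use this cell structure from now on.

\begin{lemma}[The intersections]\label{lem:cover}
Let $\emptyset\ne I\subseteq[m]$. Then $U_I$ is
\begin{enumerate}
\item contractible if $|I|\le5$;
\item homotopy equivalent to $S^4$ if $|I|=6$;
\item the set of barycenters of the $30$ simplices $\Delta_F$, where $F$ is a
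Fano plane on $I$, if $|I|=7$;
\item empty if $|I|\ge8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in U_I\setminus V_I$. Some element of $I$ has degree below $\frac12$, and
that degree must be the largest. So all degrees are below $\frac12$, and every
element of $I$ has the largest degree. By Lemma~\ref{lem:furedi}, $\supp t$ is a
Fano plane, and its point set contains $I$. Consequently
\[
  U_I=V_I\cup\bigcup_F R_F ,
\]
where $F$ runs over the Fano planes whose point set contains $I$, and $R_F$ is
the convex polytope
\[
  R_F=\{t\in\Delta_F:\ d_j(t)\le d_i(t)\le\tfrac12
  \text{ for all }i\in I,\ j\in[m]\}.
\]
We have also seen that each point of $R_F\setminus V_I$ has support exactly $F$.
So distinct polytopes $R_F$ meet only inside $V_I$.

If $|I|\ge8$, then $V_I$ is empty and there is no such $F$. If $|I|=7$, then
$V_I$ is empty, and $R_F$ consists of the $t\in\Delta_F$ with $d_i(t)=\frac37$
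for all $i\in I$. The barycenter is such a point. It is the only one, because
equality in \eqref{eq:line} forces $t_A=\frac17$ for each line $A$.

Let $|I|\le6$. The set $R_F\cap V_I$ is the face of $R_F$ on which
$d_i=\frac12$ for $i\in I$. This face is nonempty. Indeed, choose a point
$p\notin I$ of $F$ and give weight $\frac14$ to each of the four lines that miss
$p$; then the other six points of $F$ all have degree $\frac12$. A convex
polytope strongly deformation retracts onto any nonempty face. Doing this in
every $R_F$ deformation retracts $U_I$ onto $V_I$, and Lemmas~\ref{lem:five}
and~\ref{lem:six} give (1) and (2).
\end{proof}

\section{The main theorem}\label{sec:proof}

\begin{theorem}\label{thm:main}
For all $k\ge0$,
\[
  \tH_i\bigl(\Ind(\KG(3,k));\Z\bigr)\cong
  \begin{cases}
    \Z^{\binom{k+5}{7}+29\binom{k+6}{7}}, & i=6,\\[2pt]
    \Z^{\binom{k+6}{6}}, & i=9,\\[2pt]
    0, & \text{otherwise}.
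  \end{cases}
\]
The same formulas hold with $\Q$, or any other field, in place of $\Z$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:ss} to the cover $U_1,\dots,U_m$ of $X$. By
Lemma~\ref{lem:cover}, the only nonzero term outside the row $q=0$ is
$E^1_{5,4}\cong\Z^{\binom m6}$.

Let $(C_*,\partial)$ be the chain complex of the full simplex on $[m]$. Let
$\Fano$ be the set of Fano planes with points in $[m]$, and let
$\pi\colon\Z^{\Fano}\to C_6$ send a Fano plane to its point set, listed in
increasing order. By Lemma~\ref{lem:cover} again, the row $q=0$ is
\[
  0\longrightarrow\Z^{\Fano}\xrightarrow{\ \partial\pi\ }C_5
  \xrightarrow{\ \partial\ }C_4\xrightarrow{\ \partial\ }\cdots
  \xrightarrow{\ \partial\ }C_0\longrightarrow0 .
\]
The simplex is acyclic and $\pi$ is onto. Hence $E^2_{0,0}=\Z$,
$E^2_{p,0}=0$ for $1\le p\le5$, and $E^2_{6,0}=\pi^{-1}(Z_6)$, where
$Z_6\subseteq C_6$ is the group of cycles. The kernel of $\pi$ has rank
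$29\binom m7$. The boundaries of the eight-element sets containing $1$ form a
basis of $Z_6$, which therefore has rank $\binom{m-1}{7}$. So $E^2_{6,0}$ is free
of rank $\binom{m-1}{7}+29\binom m7$.

The second page consists of $E^2_{0,0}$, $E^2_{6,0}$ and $E^2_{5,4}=E^1_{5,4}$,
in total degrees $0$, $6$ and $9$. These degrees are distinct and no two are
consecutive, so all further differentials vanish and the three groups are
$H_0(X;\Z)$, $H_6(X;\Z)$ and $H_9(X;\Z)$. Now put $m=k+6$. The statement for
fields follows from the universal coefficient theorem.
\end{proof}

The proof identifies $H_6(X;\Z)$ with the group of integer combinations of Fano
planes whose point sets add up to a cycle. To get a basis, choose one Fano plane
$F_I$ on each seven-element set $I$. Take the $29$ differences $F-F_I$ for each
$I$, together with the sums $\sum_{j=0}^7(-1)^jF_{K\setminus\{i_j\}}$ for the
sets $K=\{1=i_0<\dots<i_7\}$. This gives a combinatorial description of the kind
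asked for in \cite[Section~7]{Feng}.

Theorem~\ref{thm:main} contains the main theorem of \cite{Feng}. To go on to the
homotopy type we quote the fiber theorem of Bj\"orner, Wachs and Welker
\cite[Theorem~1.1]{BWW}, identifying posets with their order complexes. Let
$f\colon\mathcal P\to\mathcal Q$ be an order-preserving map of finite posets,
with $\mathcal Q$ connected. Suppose that for each $q\in\mathcal Q$ the fiber
$f^{-1}(\mathcal Q_{\le q})$ is $c$-connected, where
$c=\dim f^{-1}(\mathcal Q_{<q})$. (The empty complex has dimension $-1$, and
$(-1)$-connected means nonempty.) Then
\begin{equation}\label{eq:bww}
  \mathcal P\ \simeq\ \mathcal Q\ \vee\ \bigvee_{q\in\mathcal Q}
  \bigl(f^{-1}(\mathcal Q_{\le q})*\mathcal Q_{>q}\bigr).
\end{equation}

\begin{theorem}\label{thm:wedge}
For all $k\ge0$, the complex $\Ind(\KG(3,k))$ has the homotopy type of a wedge
of $\beta_6$ six-dimensional and $\beta_9$ nine-dimensional spheres, with
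$\beta_6$ and $\beta_9$ as in \eqref{eq:betti}.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the poset of nonempty closed cells of the subdivision of $X$.
Let $\mathcal Q$ consist of the nonempty subsets of $[m]$ of size at most seven,
ordered by reverse inclusion, and send a cell $e$ to
$f(e)=\{i:e\subseteq U_i\}$. Then $f^{-1}(\mathcal Q_{\le I})$ triangulates
$U_I$, and $f^{-1}(\mathcal Q_{<I})$ triangulates the union of the $U_{I'}$ with
$I'\supsetneq I$. This union is empty for $|I|=7$ and is a finite set for
$|I|=6$, so Lemma~\ref{lem:cover} verifies the hypothesis on the fibers.

The poset $\mathcal Q$ triangulates the $6$-skeleton of the simplex on $[m]$,
which is homotopy equivalent to a wedge of $\binom{m-1}{7}$ copies of $S^6$.
Also $\mathcal Q_{>I}\cong S^{|I|-2}$. The summand of \eqref{eq:bww} indexed by
$I$ is thus contractible for $|I|\le5$. Up to homotopy it is $S^4*S^4=S^9$ for
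$|I|=6$, and a wedge of $29$ copies of $S^6$ for $|I|=7$.
\end{proof}

\section{Open questions}\label{sec:questions}

The arguments of Section~\ref{sec:large} apply to $n$-sets for any $n\ge2$, with
$2n-1$ and $2n$ in place of $5$ and $6$. They show that $V_I$ is contractible for
$1\le|I|\le2n-1$, and is a sphere of dimension $\frac12\binom{2n}{n}-2n$ for
$|I|=2n$. When $n=2$ this sphere is empty and some degree is always at least
$\frac12$, so the nerve lemma recovers Barmak's theorem. For $n\ge4$ we have no
substitute for Lemma~\ref{lem:furedi}, and the problem of finding the homology,
posed in \cite{Feng}, remains open.

\begin{question}[Small degrees]
For $n\ge4$, what is the homology of $\Ind(\KG(n,k))$ relative to the subspace on
which some degree is at least $\frac12$?
\end{question}

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by the AI model Claude. No step
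depends on a machine computation.

\begin{thebibliography}{99}

\bibitem{AFV}
H.~Adams, F.~Frick and \v{Z}.~Virk,
\emph{Vietoris thickenings and complexes have isomorphic homotopy groups},
J. Appl. Comput. Topol. \textbf{7} (2023), 221--241.

\bibitem{AHJ}
R.~Aharoni, R.~Holzman and Z.~Jiang,
\emph{Rainbow fractional matchings},
Combinatorica \textbf{39} (2019), 1191--1202.

\bibitem{AJ}
S.~Alipour and A.~Jafari,
\emph{Balanced fair division and generalized Kneser graphs},
preprint, arXiv:2611.04486, 2026.

\bibitem{Barmak}
J.~A. Barmak,
\emph{Star clusters in independence complexes of graphs},
Adv. Math. \textbf{241} (2013), 33--57.

\bibitem{BWW}
A.~Bj\"orner, M.~L. Wachs and V.~Welker,
\emph{Poset fiber theorems},
Trans. Amer. Math. Soc. \textbf{357} (2005), 1877--1899.

\bibitem{Brown}
K.~S. Brown,
\emph{Cohomology of Groups},
Graduate Texts in Mathematics, vol.~87, Springer, New York, 1982.

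\bibitem{Feng}
Z.~Feng,
\emph{The rational homology of independence complexes of Kneser graphs on
triples}, preprint, arXiv:2610.17394, 2026.

\bibitem{FW}
Z.~Feng and G.~Wang,
\emph{Exploring homological properties of independent complexes of Kneser
graphs}, preprint, arXiv:2404.10566, 2024.

\bibitem{Furedi}
Z.~F\"uredi,
\emph{Maximum degree and fractional matchings in uniform hypergraphs},
Combinatorica \textbf{1} (1981), 155--162.

\bibitem{Jonsson}
J.~Jonsson,
\emph{Simplicial Complexes of Graphs},
Lecture Notes in Mathematics, vol.~1928, Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
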